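\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\underline\alpha}
\newcommand{\ua}{\overline\alpha}
\newcommand{\lh}{\underline h}
\newcommand{\uh}{\overline h}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dist}{dist}

\title{The singularity spectrum and the phase transitions\\ of inhomogeneous Bernoulli products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
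\maketitle

\noindent{\bf Abstract} We compute the singularity spectrum of inhomogeneous Bernoulli products without assuming any limiting behaviour of the weights $p_n$. For arbitrary weights, the level sets of the local dimensions obey a variational principle, and the sublevel and superlevel sets have dimensions given by Legendre transforms whose parameter depends on the scale. These transforms give the whole spectrum when $\log(p_n(1-p_n))=o(n)$, and this growth condition is sharp. We deduce a necessary and sufficient condition for the multifractal formalism. We also determine all the possible sets of phase transitions.

\section{Introduction}

Let $\Sigma=\{0,1\}^{\N}$. For $x\in\Sigma$, let $I_n(x)$ be the cylinder of the sequences having the same first $n$ digits as $x$; its diameter is $2^{-n}$. The {\em inhomogeneous Bernoulli product}, or coin tossing measure, with weights $p_j\in(0,1)$ is defined by
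$$\mu(I_n(x))=\prod_{j=1}^np_j^{1-x_j}(1-p_j)^{x_j}.$$
Our purpose is to carry out the multifractal analysis of $\mu$ for a general sequence $(p_j)$.

We first recall the vocabulary. Logarithms are in base $2$. The Hausdorff and packing dimensions are written $\dim$ and $\Dim$, and $\dim\emptyset=\Dim\emptyset=\sup\emptyset=-\infty$. The {\em local dimensions} $\la(x)$ and $\ua(x)$ are the lower and upper limits of $-\frac1n\log\mu(I_n(x))$. We consider the sets
$$E_\alpha=\{\la=\alpha\},\qquad \underline E_\alpha=\{\la\le\alpha\},\qquad \overline E_\alpha=\{\la\ge\alpha\},$$
$$F_\alpha=\{\ua=\alpha\},\qquad \underline F_\alpha=\{\ua\le\alpha\},\qquad \overline F_\alpha=\{\ua\ge\alpha\}.$$
The map $\alpha\mapsto\dim E_\alpha$ is the {\em singularity spectrum}. The {\em $L^q$-spectrum} is the convex function
$$\tau(q)=\limsup_{n\to\infty}\tau_n(q),\quad\mbox{where}\quad \tau_n(q)=\frac1n\sum_{j=1}^n\tau(p_j,q),\quad \tau(p,q)=\log(p^q+(1-p)^q).$$
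The {\em multifractal formalism} holds at $\alpha$ if $\dim E_\alpha$ equals $\tau^*(\alpha)=\inf_q(\alpha q+\tau(q))$. A point where $\tau$ is not differentiable is a {\em phase transition}.

For constant weights the formalism is classical. General weights were studied by Batakis and Testud \cite{BT}. Writing $e_n(q)=\tau_n(q)-q\tau_n'(q)$, they proved that
\begin{equation}\label{bt}
\liminf_{n\to\infty}e_n(q)\le\dim\bigl(\underline E_{-\tau'(q^-)}\cap\overline F_{-\tau'(q^+)}\bigr)\le\max\{\tau^*(-\tau'(q^+)),\tau^*(-\tau'(q^-))\}.
\end{equation}
They also showed that $\dim(E_\alpha\cap F_\alpha)=\tau^*(\alpha)$ if $\alpha=-\tau'(q)$ and $(\tau_n(q))$ converges, and that the phase transitions can be dense in $(1,\infty)$.

The other exact results that we know of either assume convergence or concern particular sequences. Fan \cite{Fan21} treats general non-stationary Birkhoff sums when the pressure exists as a limit. Products in which two regimes alternate on very long stretches appear in the work of Ben Nasr, Bhouri and Heurteaux \cite{BBH}, and the sets $E_\alpha\cap F_\alpha$ of such measures were studied by Ben Nasr and Peyri\`ere \cite{BP} and by Shen \cite{Shen}. The result closest to ours is due to Yuan \cite{Yuan}, who computed the Hausdorff and packing spectra of the lower and upper local dimensions for a particular family of Moran measures without local dimension.

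Here are our results. The first one, proved in Section 2, says that product measures detect the dimensions of all level sets. We call {\em profile} a sequence $r\in[0,1]^{\N}$, and we denote by $\nu_r$ the product measure for which $x_j=1$ with probability $r_j$.

\begin{Theorem}\label{var}
Let $\mu$ be any inhomogeneous Bernoulli product, let $\Gamma\subset[0,\infty]^2$ and put $A=\{x:(\la(x),\ua(x))\in\Gamma\}$. Then
$$\dim A=\sup\dim\nu_r\quad\mbox{and}\quad\Dim A=\sup\Dim\nu_r,$$
where $r$ runs over the profiles such that $\nu_r$ is carried by $A$.
\end{Theorem}

To evaluate these suprema, the parameter $q$ of the Legendre transform must be allowed to vary with the scale. For each choice of sign, put
\begin{gather*}
\varphi_n^\pm(\alpha)=\inf_{0<\pm q_1\le\dots\le\pm q_n}\ \frac{\sum_{j=1}^n|q_j|^{-1}\bigl(\alpha q_j+\tau(p_j,q_j)\bigr)}{\sum_{j=1}^n|q_j|^{-1}},\\
\Phi^\pm(\alpha)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\varphi_n^\pm(\alpha\pm\eps).
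\end{gather*}
Next, let $\W_N$ be the set of finitely supported nonincreasing sequences $w$ with $\sum w_j=1$ and $w_1=\dots=w_N$. Put
\begin{gather*}
\theta_N(q)=\inf_{w,w'\in\W_N}\sum_jw_j\,\tau\Bigl(p_j,q\frac{w_j'}{w_j}\Bigr),\qquad \theta(q)=\lim_{N\to\infty}\theta_N(q),\\
\Psi^\pm(\alpha)=\inf_{\pm q\ge0}\bigl(\alpha q+\theta(q)\bigr).
\end{gather*}
The limit in $N$ is nondecreasing. Here and below, a term $w\tau(p,v/w)$ with $w=0$ stands for its limit $\max\{v\log p,v\log(1-p)\}$. In Section 3 we replace \eqref{bt} by an equality, valid at all levels.

\begin{Theorem}\label{main}
For every inhomogeneous Bernoulli product and all $\alpha,\beta\in\R$,
$$\dim(\underline E_\alpha\cap\overline F_\beta)=\min\{\Phi^+(\alpha),\Phi^-(\beta)\},$$
$$\dim\underline E_\alpha=\Phi^+(\alpha),\quad\dim\overline F_\alpha=\Phi^-(\alpha),\quad\dim\underline F_\alpha=\Psi^+(\alpha),\quad\dim\overline E_\alpha=\Psi^-(\alpha).$$
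Each of these sets, if nonempty, carries a product measure of the same dimension.
\end{Theorem}

Both inequalities in \eqref{bt} can be strict at the same time (Example \ref{strict}). In Section 4 we turn to the spectrum itself. Put $f_E=\min\{\Phi^+,\Psi^-\}$ and $f_F=\min\{\Psi^+,\Phi^-\}$.

\begin{Theorem}\label{spec}
Let $\mu$ be an inhomogeneous Bernoulli product.
\begin{enumerate}
\item[(a)] We have $\dim E_\alpha=f_E(\alpha)$, except possibly when $\alpha$ belongs to a nondegenerate interval on which $f_E$ is constant.
\item[(b)] If $\tau$ is finite on $\R$, then $\dim E_\alpha=f_E(\alpha)$ whenever $f_E(\alpha)<1$.
\item[(c)] We have $\dim E_\alpha=f_E(\alpha)$ for every $\alpha\in\R$ as soon as
\begin{equation}\label{H}
\log\bigl(p_n(1-p_n)\bigr)=o(n).
\end{equation}
\end{enumerate}
The same statements hold for $F_\alpha$ and $f_F$.
\end{Theorem}

Statement (c) becomes false if \eqref{H} is weakened to $\limsup\frac1n|\log(p_n(1-p_n))|\le\delta$, however small $\delta>0$ is (Example \ref{sharp}). At the exceptional levels of such measures we only have the formula of Theorem \ref{var}. Under \eqref{H} we also compute $\dim(E_\alpha\cap F_\beta)$ and the packing spectra (Theorem \ref{joint}).

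The sufficient condition of \cite{BT} for the formalism can now be replaced by a characterization.

\begin{Corollary}\label{form}
Suppose that $\tau$ is finite on $\R$ and differentiable at $q\ne0$, and let $\alpha=-\tau'(q)$. For $q<0$, the formalism holds at $\alpha$ if and only if $(\tau_n(q))$ converges. For $q>0$, it holds if and only if there are integers $n_k\to\infty$ such that
\begin{equation}\label{crit}
\tau_{n_k}(q)\to\tau(q)\quad\mbox{and}\quad\liminf_{k\to\infty}e_{\lceil tn_k\rceil}(q)\ge\tau^*(\alpha)\ \mbox{ for every }t\in(0,1].
\end{equation}
\end{Corollary}

It remains to ask where $\tau$ can fail to be differentiable. For general measures the $L^q$-spectrum can be prescribed almost freely (Barral \cite{Bar}). For Bernoulli products we find exactly two obstructions besides countability. This is the subject of Section 5.

\begin{Theorem}\label{phase}
A set $D\subset\R$ is the set of phase transitions of an inhomogeneous Bernoulli product with finite $L^q$-spectrum if and only if
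\begin{enumerate}
\item[(i)] $D$ is at most countable,
\item[(ii)] $0\in D$ or $D=-D$,
\item[(iii)] $-1\in D$ implies $1\in D$.
\end{enumerate}
The weights can then be chosen in any given neighbourhood of $1/2$.
\end{Theorem}

Some of the ideas come from elsewhere. Variational principles over non-stationary product measures were proved for self-affine sponges by Das and Simmons \cite{DS}, and in a random setting by Barral and Brunet \cite{BB}. Our covering argument is a variant of the method of types from information theory. The optimization problem behind $\varphi_n^\pm$, with its monotone parameter, is of the kind solved by Bovier and Kurkova \cite{BK} for generalized random energy models and by Mallein \cite{Mal} for time-inhomogeneous branching random walks. Realizing a supremum of spectra by concatenating long stretches is done in \cite{BBH,BT}.

\section{Proof of Theorem \ref{var}}

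Exchanging the symbols $0$ and $1$ at some positions is an isometry of $\Sigma$ which does not affect the functions $\tau(p_j,\cdot)$. In Sections 2 to 4 we may therefore assume that $p_j\ge1/2$. For $t\in[0,1]$ put $h(t)=-t\log t-(1-t)\log(1-t)$ and
$$s_j(t)=-(1-t)\log p_j-t\log(1-p_j)=s_j(0)+c_jt.$$
Then $0<s_j(0)\le1\le s_j(1)$ and $c_j\ge0$. For a profile $r$, let
$$S_n(r)=\sum_{j\le n}s_j(r_j),\qquad H_n(r)=\sum_{j\le n}h(r_j).$$
Both sums lie in $[0,C_n]$, where $C_n=\sum_{j\le n}s_j(1)\ge n$. We write $\la(r),\ua(r)$ for the lower and upper limits of $S_n(r)/n$, and $\lh(r),\uh(r)$ for those of $H_n(r)/n$. A point of $\Sigma$ is a particular profile, and the two meanings of $\la$ and $\ua$ agree.

The dimension of a measure is the infimum of the dimensions of the sets of full measure. It equals the essential supremum of the lower local dimension in the Hausdorff case, and of the upper local dimension in the packing case \cite{Fan94,Heu}. Under $\nu_r$, the variable $-\log\nu_r(I_n(x))$ has mean $H_n(r)$ and is a sum of independent variables with bounded variances. The strong law of large numbers thus gives the well-known formulas
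\begin{equation}\label{dimnu}
\dim\nu_r=\lh(r),\qquad\Dim\nu_r=\uh(r).
\end{equation}

No such law holds for $S_n(x)$ in general, because $(c_j)$ is arbitrary. We deal with this by freezing a few digits. Cut $\N$ into the blocks $B_k=\{j:(k-1)^6<j\le k^6\}$, so that $k^5\le|B_k|\le6k^5$, and put $S^k(r)=\sum_{j\in B_k}s_j(r_j)$. Since $S_n$ and $H_n$ are nondecreasing in $n$, the limits $\la,\ua,\lh,\uh$ can be computed along $n=k^6$.

An index $j\in B_k$ is {\em heavy} for $r$ if $c_j>k^{-4}S^k(r)$. A {\em rounding} of $r$ is a profile which takes the value $0$ or $1$ at each index heavy for $r$, and agrees with $r$ elsewhere.

\begin{Lemma}\label{round}
Let $\tilde r$ be a rounding of $r$. Then $H_n(\tilde r)=H_n(r)+o(n)$. Moreover, for $\nu_{\tilde r}$-almost every $y$ and all large $k$,
$$|S^k(y)-S^k(\tilde r)|\le S^k(r)/k.$$
\end{Lemma}

\begin{proof}
Since $\sum_{j\in B_k}c_jr_j\le S^k(r)$, the sum of the $r_j$ over the heavy indices of $B_k$ is at most $k^4\le|B_k|/k$. By concavity, the sum of the corresponding $h(r_j)$ is at most $|B_k|h(1/k)$ for $k\ge2$. This gives the first claim.

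Under $\nu_{\tilde r}$, the variable $S^k(y)$ has mean $S^k(\tilde r)$ and variance at most
$$\sum_{j\in B_k\ \mathrm{not\ heavy}}c_j^2r_j\le k^{-4}S^k(r)^2.$$
By Chebyshev's inequality the stated bound fails with probability at most $k^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{Lemma}\label{types}
One can attach to each $x\in\Sigma$ a profile $\rho(x)$ in such a way that
\begin{enumerate}
\item[(a)] $\rho(x)$ is a rounding of itself, and $S^k(\rho(x))/S^k(x)\to1$;
\item[(b)] $\dim\{x:\lh(\rho(x))\le d\}\le d$ and $\Dim\{x:\uh(\rho(x))\le d\}\le d$ for all $d\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a word $u\in\{0,1\}^{B_k}$, let $\sigma(u)$ be the largest number $(1+1/k)^i$, $i\in\mathbb Z$, not exceeding $S^k(u)$. Let
$$Z(u)=\{j\in B_k:u_j=1,\ c_j>k^{-4}\sigma(u)\},$$
and call $(\sigma(u),Z(u))$ the {\em type} of $u$. As $S^k(u)\le2\sigma(u)$, we have $|Z(u)|\le2k^4$. The sum $S^k(u)$ lies between its largest term and $|B_k|$ times this term, and the largest term has at most $2|B_k|$ possible values. Hence $\sigma$ takes $O(k^6\log k)$ values, and the number of types is at most
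$$O(k^6\log k)\,(|B_k|+1)^{2k^4}=2^{o(|B_k|)}.$$

Let $W_k(x)$ be the set of words having the same type $(\sigma,Z)$ as the restriction of $x$ to $B_k$. On $B_k$, define $\rho(x)$ as the barycentre of $W_k(x)$. Since $S^k$ is affine, both $S^k(x)$ and $S^k(\rho(x))$ belong to $[\sigma,(1+1/k)\sigma)$. If $j\in B_k$ is heavy for $\rho(x)$, then $c_j>k^{-4}\sigma$, so all the words of $W_k(x)$ have the same digit at $j$. This proves (a).

Subadditivity of entropy, applied to the uniform distribution on $W_k(x)$, gives $\log|W_k(x)|\le\sum_{j\in B_k}h(\rho_j(x))$. Let $n=k^6$. There are $2^{o(n)}$ choices for the types in $B_1,\dots,B_k$. Each choice determines the first $n$ terms of $\rho(x)$ and corresponds to at most $2^{H_n(\rho(x))}$ cylinders of generation $n$. Consequently, for $d'>d$, the set
$$X_k=\{x:H_n(\rho(x))\le d'n\}$$
is a union of at most $2^{d'n+o(n)}$ such cylinders. It follows that $\dim(\limsup X_k)\le d'$, and that each set $\bigcap_{k\ge k_0}X_k$ has upper box dimension at most $d'$, whence $\Dim(\liminf X_k)\le d'$. Letting $d'\downarrow d$ gives (b).
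\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
The suprema are clearly at most $\dim A$ and $\Dim A$. Let $x\in A$. By Lemmas \ref{round} and \ref{types}(a), $S^k(y)/S^k(x)\to1$ for $\nu_{\rho(x)}$-almost every $y$. So $x$, $\rho(x)$ and almost every $y$ have the same values of $\la$ and $\ua$, and $\nu_{\rho(x)}$ is carried by $A$. Lemma \ref{types}(b) and \eqref{dimnu} give the reverse inequalities.
\end{proof}

The proof also shows that
\begin{equation}\label{upper}
\dim A\le\sup_{(\la(r),\ua(r))\in\Gamma}\lh(r),\qquad\Dim A\le\sup_{(\la(r),\ua(r))\in\Gamma}\uh(r).
\end{equation}
We close the section with the cases where these inequalities can be reversed.

\begin{Lemma}\label{lower}
Let $r$ be a profile. For each of the properties
\begin{enumerate}
\item[(a)] $\ua(y)\le\ua(r)$,
\item[(b)] $\la(y)\ge\la(r)$,
\item[(c)] $\la(y)\le\la(r)$ and $\ua(y)\ge\ua(r)$,
\end{enumerate}
there is a product measure $\nu$, with $\dim\nu=\lh(r)$ and $\Dim\nu=\uh(r)$, such that $\nu$-almost every $y$ has this property. Under \eqref{H}, the same is true of the property
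\begin{enumerate}
\item[(d)] $\la(y)=\la(r)$ and $\ua(y)=\ua(r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We take $\nu=\nu_{\tilde r}$ for a suitable rounding $\tilde r$. Its dimensions are given by Lemma \ref{round} and \eqref{dimnu}. By the same lemma, almost surely and for large $k$, we have $S^k(y)\le(1+1/k)S^k(r)$ if all heavy indices of $B_k$ are rounded to $0$, and $S^k(y)\ge(1-1/k)S^k(r)$ if they are all rounded to $1$. This gives (a) and (b).

For (c), choose increasing sixth powers $n_i$ with $C_{n_{i-1}}=o(n_i)$, such that $S_{n_i}(r)/n_i$ tends to $\la(r)$ along odd $i$ and to $\ua(r)$ along even $i$. In $(n_{i-1},n_i]$, round to $0$ if $i$ is odd and to $1$ if $i$ is even. Almost surely, $S_{n_i}(y)\le(1+o(1))S_{n_i}(r)+o(n_i)$ for odd $i$, and the opposite inequality holds for even $i$.

For (d), define $\tilde r$ inductively, writing $\delta_n=S_n(r)-S_n(\tilde r)$ and $\delta_0=0$. At a heavy index $j$, put $\tilde r_j=1$ if $\delta_{j-1}+c_jr_j\ge c_j$, and $\tilde r_j=0$ otherwise. Then $0\le\delta_j\le\max\{\delta_{j-1},c_j\}$ for all $j$, so $\delta_n=o(n)$ by \eqref{H}. Almost surely, $S_n(y)=(1+o(1))S_n(r)+o(n)$ along $n=k^6$.
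\end{proof}

\section{Proof of Theorem \ref{main}}

We are left with optimization problems over profiles. We solve approximate versions of them by duality, and then glue the solutions.

For $w\ge0$ and $v\in\R$ we have the elementary identity
\begin{equation}\label{gibbs}
w\,\tau(p_j,v/w)=\max_{0\le t\le1}\bigl(wh(t)-vs_j(t)\bigr).
\end{equation}
In particular the left side is continuous and convex in $(w,v)$, nonincreasing in $v$, and at least $-|v|$. Let $u^m$ be the uniform probability vector on $\{1,\dots,m\}$, so that $\W_N$ is the convex hull of $\{u^m:m\ge N\}$. For a nonempty set $\M\subset\N$ and a sequence $\mathbf J=(J_m)$ of nonempty closed intervals of $\R$, put
\begin{equation}\label{L}
L(\M,\mathbf J)=\inf_{w,v}\Bigl\{\sum_jw_j\tau(p_j,v_j/w_j)+\sum_mm\sup_{\gamma\in J_m}\gamma\,(v_m-v_{m+1})\Bigr\}.
\end{equation}
Here $w$ runs over the convex hull of $\{u^m:m\in\M\}$ and $v$ over the finitely supported real sequences.

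\begin{Lemma}\label{dual}
We have
$$L(\M,\mathbf J)=\sup\Bigl\{\inf_{m\in\M}\frac{H_m(r)}m:\ \frac{S_m(r)}m\in J_m\mbox{ for all }m\Bigr\}.$$
\end{Lemma}

\begin{proof}
Let $R(v)$ be the second sum in \eqref{L}. On the convex set of pairs $(w,v)$ with $R(v)<\infty$, consider
$$G(r;w,v)=\sum_j\bigl(w_jh(r_j)-v_js_j(r_j)\bigr)+R(v).$$
This real function is convex in $(w,v)$. It is concave and continuous in $r$, which ranges over the compact convex set $[0,1]^{\N}$. Under these hypotheses, Ky Fan's minimax theorem \cite{KF} states that $\sup_r\inf_{w,v}G=\inf_{w,v}\sup_rG$. By \eqref{gibbs}, the right side is $L(\M,\mathbf J)$. For the left side, note that $\sum_jv_js_j(r_j)=\sum_m(v_m-v_{m+1})S_m(r)$. Hence $\inf_{w,v}G$ equals $\inf_{m\in\M}H_m(r)/m$ if $S_m(r)/m\in J_m$ for all $m$, and $-\infty$ otherwise.
\end{proof}

Take $\M=\{1,\dots,n\}$, $J_n=\{\gamma:\pm\gamma\le\pm\alpha\}$ and $J_m=\R$ for $m\ne n$. Then $R(v)$ is finite only if $v$ equals a constant $\kappa$ on $\{1,\dots,n\}$, with $\pm\kappa\ge0$, and vanishes afterwards. By continuity we may assume that $\kappa\ne0$ and $w_n>0$. The substitution $q_j=\kappa/w_j$ yields
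\begin{equation}\label{phi}
\varphi_n^\pm(\alpha)=\sup\Bigl\{\min_{m\le n}\frac{H_m(r)}m:\ \pm S_n(r)\le\pm\alpha n\Bigr\}.
\end{equation}
Now take $\M=\{m\ge N\}$ and impose the same half-line at every $m\ge N$. Then $R(v)$ is finite only if $v=qw'$ with $w'\in\W_N$ and $\pm q\ge0$. Writing $\psi_N^\pm(\alpha)=\inf_{\pm q\ge0}(\alpha q+\theta_N(q))$, we get
\begin{equation}\label{psi}
\psi_N^\pm(\alpha)=\sup\Bigl\{\inf_{m\ge N}\frac{H_m(r)}m:\ \pm S_m(r)\le\pm\alpha m\mbox{ for all }m\ge N\Bigr\}.
\end{equation}

\begin{Lemma}\label{exchange}
We have $\Psi^\pm(\alpha)=\lim_{\eps\downarrow0}\lim_{N\to\infty}\psi_N^\pm(\alpha\pm\eps)$.
\end{Lemma}

\begin{proof}
The limit is at most $\Psi^\pm(\alpha)$ because $\theta_N\le\theta$. Conversely, suppose that $d=\Psi^\pm(\alpha)>-\infty$, and note that $d\le\theta(0)=1$. By \eqref{gibbs}, $\theta_N$ is finite and nonincreasing. It is convex on the half-line $\pm q\ge0$, since the corresponding sequences $v=qw'$ form a convex cone on which $q=\sum v_j$ is linear.

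Fix $\eps>0$ and choose $Q>0$ with $d-\eps+\eps Q\ge1$. Monotonicity, together with the convergence of $\theta_N$ at the points of a fine finite grid, shows that for large $N$
$$\alpha q+\theta_N(q)\ge d-\eps\quad\mbox{whenever }0\le\pm q\le Q.$$
The convex function $\alpha q+\eps|q|+\theta_N(q)$ is then equal to $1$ at $0$ and at least $1$ at $\pm Q$. So it is at least $1$ for $\pm q\ge Q$, and $\psi_N^\pm(\alpha\pm\eps)\ge d-\eps$.
\end{proof}

In particular, $\Phi^\pm$ and $\Psi^\pm$ take their values in $[0,1]\cup\{-\infty\}$.

We turn to the gluing. Passing abruptly from one profile to another at the index $m$ may create an error of order $m$. The remedy is to average many such passages, made at very different scales. Fix $d\in[0,1]$ and a nonempty closed interval $J$, and put
\begin{gather*}
\Delta_m(r)=\max\Bigl\{d-\frac{H_m(r)}m,\ \dist\Bigl(\frac{S_m(r)}m,J\Bigr)\Bigr\},\\
\K(\eps,N)=\{r:\Delta_m(r)\le\eps\mbox{ for all }m\ge N\}.
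\end{gather*}
Each $\Delta_m$ is a convex function of $r$.

\begin{Lemma}\label{switch}
Given $\eps>0$ and $N$, there is $N'\ge N$ with the following property. For all $r,r'\in\K(\eps,N)$, some profile in $\K(2\eps,N)$ agrees with $r$ up to the index $N$ and with $r'$ after the index $N'$.
\end{Lemma}

\begin{proof}
If $r''$ agrees with $r$ up to some index and with $r'$ afterwards, then $H_m(r'')\ge0$ and $0\le S_m(r'')\le S_m(r)+S_m(r')$. Hence $\Delta_m(r'')\le c$ for all $m\ge N$, where $c$ depends only on $J$ and $\eps$.

Choose an integer $K\ge2c/\eps$ and integers $N=m_1<\dots<m_K=N'$ such that $m_{i+1}\ge2C_{m_i}/\eps$. Let $r^{(i)}$ agree with $r$ up to $m_i$ and with $r'$ afterwards. Fix $m\ge N$. If $m\le m_i$, then $\Delta_m(r^{(i)})=\Delta_m(r)\le\eps$. If $i<K$ and $m>m_{i+1}$, then
$$\Delta_m(r^{(i)})\le\Delta_m(r')+C_{m_i}/m\le3\eps/2.$$
At most one value of $i$ falls in neither case. By convexity, the profile $\frac1K\sum_ir^{(i)}$ satisfies $\Delta_m\le3\eps/2+c/K\le2\eps$.
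\end{proof}

\begin{Lemma}\label{glue}
Suppose that for each $k\ge1$ we are given an integer $N_k$, an infinite set $\mathcal N_k\subset\N$ and profiles $r^{k,n}\in\K(1/k,N_k)$, $n\in\mathcal N_k$. Then there are a profile $r$ and increasing integers $n_k\in\mathcal N_k$ such that $\Delta_m(r)\to0$ and
$$S_{n_k}(r)=S_{n_k}(r^{k,n_k})+o(n_k),\qquad H_{n_k}(r)=H_{n_k}(r^{k,n_k})+o(n_k).$$
\end{Lemma}

\begin{proof}
Start with any $n_1\in\mathcal N_1$ and $r^1=r^{1,n_1}$. Suppose that $r^k$ has been built and differs from $r^{k,n_k}$ at finitely many indices. Choose $M_k\ge\max\{n_k,N_{k+1}\}$ with $r^k\in\K(2/k,M_k)$. Let $N'$ be given by Lemma \ref{switch} for the pair $(2/k,M_k)$. Since $N'$ does not depend on the profiles, we may now choose $n_{k+1}\in\mathcal N_{k+1}$ larger than $kC_{N'}$.

Lemma \ref{switch} provides $r^{k+1}\in\K(4/k,M_k)$ which agrees with $r^k$ up to $M_k$ and with $r^{k+1,n_{k+1}}$ after $N'$. At the index $n_{k+1}$, the sums $S$ and $H$ of $r^{k+1}$ differ from those of $r^{k+1,n_{k+1}}$ by at most $C_{N'}<n_{k+1}/k$.

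The sequence $(M_k)$ is increasing. Let $r$ be the profile which agrees with $r^k$ up to $M_k$ for every $k$. Then $\Delta_m(r)\le4/k$ for $M_k\le m\le M_{k+1}$, and $r$ has the required properties.
\end{proof}

\begin{Proposition}\label{values}
The numbers $\Phi^+(\alpha)$, $\Phi^-(\alpha)$, $\Psi^+(\alpha)$, $\Psi^-(\alpha)$ are the suprema of $\lh(r)$ under the respective constraints
$$\la(r)\le\alpha,\qquad\ua(r)\ge\alpha,\qquad\ua(r)\le\alpha,\qquad\la(r)\ge\alpha.$$
Under the two constraints $\la(r)\le\alpha$ and $\ua(r)\ge\beta$, the supremum is $\min\{\Phi^+(\alpha),\Phi^-(\beta)\}$. Each supremum is attained unless it is $-\infty$.
\end{Proposition}

\begin{proof}
Let $\la(r)\le\alpha$ and $\eps>0$. The inequality $H_m(r)\ge(\lh(r)-\eps)m$ holds for large $m$. After replacing a long enough initial segment of $r$ by $1/2$, it holds for all $m$. We still have $S_n(r)\le(\alpha+\eps)n$ for infinitely many $n$, so \eqref{phi} gives $\lh(r)\le\Phi^+(\alpha)$. The bound by $\Phi^-$ is obtained in the same way. The bounds by $\Psi^\pm$ follow directly from \eqref{psi} and Lemma \ref{exchange}.

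Conversely, suppose that $d=\min\{\Phi^+(\alpha),\Phi^-(\beta)\}\ge0$ and take $J=\R$. Let $k$ be odd. For infinitely many $n$, \eqref{phi} provides a profile $r^{k,n}$ with $S_n\le(\alpha+1/k)n$ and $H_m\ge(d-1/k)m$ for $m\le n$. Setting its terms equal to $1/2$ after $n$, we get $r^{k,n}\in\K(1/k,1)$. For even $k$, do the same with $S_n\ge(\beta-1/k)n$. Lemma \ref{glue} gives a profile $r$ with $\lh(r)\ge d$, $\la(r)\le\alpha$ and $\ua(r)\ge\beta$. For $\Phi^+$ or $\Phi^-$ alone, use only one of the two families.

Finally, suppose that $d=\Psi^\pm(\alpha)\ge0$ and take $J=\{\gamma:\pm\gamma\le\pm\alpha\}$. By \eqref{psi} and Lemma \ref{exchange}, for each $k$ some set $\K(1/k,N_k)$ is nonempty. Lemma \ref{glue}, with $r^{k,n}$ independent of $n$, gives a profile with $\Delta_m(r)\to0$, which is what we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from \eqref{upper} and Proposition \ref{values}. Applying Lemma \ref{lower}(a), (b) or (c) to an optimal profile gives a product measure of the required dimension carried by the set under consideration.
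\end{proof}

\section{Proof of Theorem \ref{spec}}

We write the proof for $E_\alpha$. The proof for $F_\alpha$ is the same, except for one change indicated at the end. Since $E_\alpha=\underline E_\alpha\cap\overline E_\alpha$, Theorem \ref{main} gives $\dim E_\alpha\le f_E(\alpha)$. So we may assume that $d=f_E(\alpha)\ge0$.

\begin{proof}[Proof of (a) and (b)]
By the zero-one law, $\la$ is almost surely constant under any product measure. Let $\alpha_0\in[0,\infty]$ be its value under the uniform measure.

Suppose that $\alpha\le\alpha_0$. On $(-\infty,\alpha]$ we have $\Psi^-=1$, hence $f_E=\Phi^+$. By Theorem \ref{main}, a product measure of dimension $d$ is carried by $\underline E_\alpha$, and therefore by $E_{\alpha'}$ for some $\alpha'\le\alpha$. If $\alpha'=\alpha$, then $\dim E_\alpha=d$. If not, then $\Phi^+(\alpha')\ge d$, so $f_E=\Phi^+=d$ on $[\alpha',\alpha]$. When $\alpha>\alpha_0$, the same argument with $\overline E_\alpha$ shows that either $\dim E_\alpha=d$, or $f_E=\Psi^-=d$ on an interval $[\alpha,\alpha')$ with $\alpha'>\alpha$. This proves (a).

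If $\tau$ is finite, then $C_n\le n\tau_n(-1)\le Kn$ for some constant $K$. Replacing each $r_j$ by $(1-t)r_j+t/2$ changes $S_n(r)/n$ by at most $Kt$, and raises $\lh(r)$ to at least $(1-t)\lh(r)+t$. By Proposition \ref{values}, none of the functions $\Phi^\pm,\Psi^\pm$ can then have a constant value in $[0,1)$ on a nondegenerate interval. This proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
Take $J=[\alpha,\infty)$. We claim that for each $\eps>0$ there is $N$ such that, for infinitely many $n$, some profile in $\K(4\eps,N)$ satisfies $|S_n/n-\alpha|\le2\eps$. Given the claim, Lemma \ref{glue} produces a profile with $\lh\ge d$ and $\la=\alpha$, and Lemma \ref{lower}(d) concludes.

Proposition \ref{values} gives profiles $r,r'$ with $\lh(r),\lh(r')\ge d$ and $\la(r')\le\alpha\le\la(r)$. Choose $N$ such that $r\in\K(\eps,N)$ and $H_m(r')\ge(d-\eps)m$ for $m\ge N$. Let $M\ge N$ be arbitrary. We use Lemma \ref{switch} twice, with $\R$ in place of $J$. First we pass from $r$ to $r'$ after the index $M$. The resulting profile satisfies $S_{n_0}\le(\alpha+\eps)n_0$ for some $n_0\ge M$. Then we return to $r$ after the index $n_0$. We obtain a profile $\hat r$ which agrees with $r$ up to $M$ and at all large indices, and for which
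$$S_{n_0}(\hat r)\le(\alpha+\eps)n_0,\qquad H_m(\hat r)\ge(d-4\eps)m\quad(m\ge N).$$
The differences $S_m(\hat r)-S_m(r)$ are bounded, so
$$g(t)=\inf_{m\ge M}\frac1mS_m\bigl((1-t)r+t\hat r\bigr)$$
is continuous on $[0,1]$. Since $g(0)\ge\alpha-\eps$ and $g(1)\le\alpha+\eps$, there is $t$ with $|g(t)-\alpha|\le\eps$. For this $t$, the profile $(1-t)r+t\hat r$ belongs to $\K(4\eps,N)$ and satisfies $|S_n/n-\alpha|\le2\eps$ for some $n\ge M$. This proves the claim.

For $F_\alpha$, take $J=(-\infty,\alpha]$ and profiles with $\ua(r)\le\alpha\le\ua(r')$, reverse the inequalities on $S$, and define $g$ by a supremum.
\end{proof}

The same tools give the joint spectrum and the packing spectra. For a closed interval $J$ and a point $\gamma\in J$, define two sequences of intervals. In $\mathbf J$, the $m$th term is $\R$ for $m<N$ and the closed $\eps$-neighbourhood of $J$ for $m\ge N$. The sequence $\mathbf J'$ is obtained from $\mathbf J$ by replacing the $n$th term by $[\gamma-\eps,\gamma+\eps]$. With $L$ as in \eqref{L}, put
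\begin{align*}
\mathcal H(J,\gamma)&=\lim_{\eps\downarrow0}\lim_{N\to\infty}\limsup_{n\to\infty}L(\{m\ge N\},\mathbf J'),\\
\mathcal P(J)&=\lim_{\eps\downarrow0}\lim_{N\to\infty}\limsup_{n\to\infty}L(\{n\},\mathbf J).
\end{align*}
The limits in $N$ and $\eps$ are monotone by Lemma \ref{dual}.

\begin{Theorem}\label{joint}
Assume \eqref{H} and let $0\le\alpha\le\beta<\infty$. Then
$$\dim(E_\alpha\cap F_\beta)=\min\{\mathcal H([\alpha,\beta],\alpha),\ \mathcal H([\alpha,\beta],\beta)\}.$$
Each of the sets $E_\alpha\cap F_\beta$, $E_\alpha$, $F_\beta$, if nonempty, has packing dimension $\mathcal P(J)$, where $J$ is respectively $[\alpha,\beta]$, $[\alpha,\infty)$, $(-\infty,\beta]$.
\end{Theorem}

\begin{proof}
In each case the set is defined by two conditions: $\dist(S_n/n,J)\to0$, and every finite endpoint of $J$ is a limit point of $S_n/n$. By \eqref{upper} and Lemma \ref{lower}(d), its dimensions are the suprema of $\lh(r)$ and $\uh(r)$ over the profiles satisfying these conditions.

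Let $r$ be such a profile and $\eps>0$. For all large $m$ we have $\dist(S_m(r)/m,J)\le\eps$ and $H_m(r)/m\ge\lh(r)-\eps$. For each finite endpoint $\gamma$, we have $|S_n(r)/n-\gamma|\le\eps$ infinitely often. We also have $H_n(r)/n\ge\uh(r)-\eps$ infinitely often. Lemma \ref{dual} therefore gives all the upper bounds.

For the Hausdorff lower bound, let $d$ be the minimum in the statement, which we may assume nonnegative. For $\gamma\in\{\alpha,\beta\}$ and $k\ge1$, Lemma \ref{dual} provides $N_k$ and, for infinitely many $n$, a profile in $\K(1/k,N_k)$ with $|S_n/n-\gamma|\le1/k$. Apply Lemma \ref{glue}, taking $\gamma=\alpha$ for odd $k$ and $\gamma=\beta$ for even $k$.

For the packing lower bound, take $d=0$ and a point $x$ of the set. For odd $k$, Lemma \ref{dual} provides $N_k$ and, for infinitely many $n$, a profile $r^{k,n}\in\K(1/k,N_k)$ with $H_n/n\ge\mathcal P(J)-1/k$. For even $k$, take $r^{k,n}=x$, $N_k$ large and $\mathcal N_k=\{n:|S_n(x)/n-\gamma_k|\le1/k\}$, where $\gamma_k$ runs cyclically through the finite endpoints of $J$. Lemma \ref{glue} gives a profile which satisfies the two conditions and has $\uh\ge\mathcal P(J)$.
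\end{proof}

We now prove Corollary \ref{form}. We use the following consequence of convexity \cite[Proposition 3.1]{BT}: if $\tau$ is finite and differentiable at $q$, and $n_k\to\infty$, then
\begin{equation}\label{der}
\tau_{n_k}(q)\to\tau(q)\quad\mbox{implies}\quad\tau_{n_k}'(q)\to\tau'(q).
\end{equation}

\begin{proof}[Proof of Corollary \ref{form}]
Put $d=\tau^*(\alpha)=\alpha q+\tau(q)$.

Let $q<0$. The choice $w=w'=u^n$ shows that $\theta\le\liminf\tau_n$. Hence $\dim E_\alpha\le\Psi^-(\alpha)\le\alpha q+\liminf\tau_n(q)\le d$, and convergence is necessary. It is sufficient by the result of \cite[Theorem 1.2]{BT} recalled in the introduction.

Let $q>0$. The choice $q_j=q$ gives $\Phi^+(\alpha')\le\alpha'q+\tau(q)$ for all $\alpha'$. So $\Phi^+(\alpha)\le d$, and $\Phi^+(\alpha')<d$ for $\alpha'<\alpha$. By the zero-one law argument used for Theorem \ref{spec}(a), $\dim E_\alpha=d$ if and only if $\Phi^+(\alpha)=d$. Consider the Gibbs profile $\xi_j=(1-p_j)^q/(p_j^q+(1-p_j)^q)$, for which $S_n(\xi)=-n\tau_n'(q)$ and $H_n(\xi)=ne_n(q)$.

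Suppose that $\Phi^+(\alpha)=d$. By \eqref{phi} there are $n_k\to\infty$ and profiles $r^k$ with $S_{n_k}(r^k)\le(\alpha+1/k)n_k$ and $H_m(r^k)\ge(d-1/k)m$ for $m\le n_k$. The quantity $\tau(p_j,q)+qs_j(t)-h(t)$ is the relative entropy of $(t,1-t)$ with respect to $(\xi_j,1-\xi_j)$, so Pinsker's inequality gives
$$\frac2{n_k}\sum_{j\le n_k}(r_j^k-\xi_j)^2\le\tau_{n_k}(q)-\tau(q)+\frac{q+1}k.$$
The upper limit of the right side is at most $0$, so both sides tend to $0$. Since $h$ is uniformly continuous, $\max_{m\le n_k}|H_m(r^k)-H_m(\xi)|=o(n_k)$, and \eqref{crit} follows.

Conversely, assume \eqref{crit} and fix $t\in(0,1)$. Since $me_m(q)$ is nondecreasing in $m$, applying \eqref{crit} on fine finite grids shows that $e_m(q)\ge d-o(1)$ uniformly for $tn_k\le m\le n_k$. Replace $\xi_j$ by $1/2$ for $j\le tn_k$. The new profile satisfies $\min_{m\le n_k}H_m/m\ge d-o(1)$. By \eqref{der} and the bound $C_n\le Kn$, it also satisfies $S_{n_k}\le(\alpha+Kt+o(1))n_k$. As $t$ is arbitrary, \eqref{phi} gives $\Phi^+(\alpha)\ge d$.
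\end{proof}

Two examples complete this section. In \cite{BT} the formalism is shown to fail at some differentiability points $q<0$. Our first example shows that it can also fail for $q>0$.

\begin{Example}\label{strict}
Fix $p\in(1/2,1)$ and integers $m_k$ with $m_{k+1}/m_k\to\infty$. Put $p_j=1/2$ if $m_k<j\le2m_k$ for some $k$, and $p_j=p$ otherwise. The proportion of indices $j\le n$ with $p_j=1/2$ has lower limit $0$ and upper limit $1/2$. It approaches $1/2$ only when $n/(2m_k)$ approaches $1$ for some $k$.

Let $0<q<1$, let $\gamma=-\partial_q\tau(p,q)$, and let $f$ be the Legendre transform of $\tau(p,\cdot)$. Since $\tau(p,q)<1-q$, we have
$$\tau(q)=\frac{\tau(p,q)+1-q}2,\qquad\alpha=-\tau'(q)=\frac{1+\gamma}2,\qquad\tau^*(\alpha)=\frac{1+f(\gamma)}2.$$
Along any sequence of integers $n$ for which $\tau_n(q)\to\tau(q)$, we have $e_{\lceil n/2\rceil}(q)\to f(\gamma)<\tau^*(\alpha)$. Thus \eqref{crit} fails, and $\Phi^+(\alpha)<\tau^*(\alpha)$ for every $q\in(0,1)$.

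If $q$ is close to $1$, then $\gamma<\alpha<1$. We have $\Phi^-(\alpha)=1$, because $s_j(1/2)\ge1$. A constant profile, observed at the indices $m_k$, gives $\Phi^+(\alpha)\ge f(\alpha)>f(\gamma)$. Therefore
$$\liminf_{n\to\infty}e_n(q)=f(\gamma)<\dim(\underline E_\alpha\cap\overline F_\alpha)<\tau^*(\alpha),$$
and neither bound in \eqref{bt} is attained.
\end{Example}

\begin{Example}\label{sharp}
Fix $\delta>0$. Put $p_j=1/(1+2^{-\delta j})$ if $j$ is a power of $10$, and $p_j=1/2$ otherwise. Then $\tau$ is finite, $\limsup\frac1n|\log(p_n(1-p_n))|=\delta$, and
$$\frac{S_n(x)}n=1+\frac\delta n\sum_{10^i\le n}10^ix_{10^i}+o(1).$$
If $x_{10^i}=1$ for all large $i$, then $\la(x)=1+\delta/9$. Otherwise $\la(x)\le1+\delta/90$. Prescribing the digits at the powers of $10$ leaves a set of dimension $1$. Hence, for $1+\delta/90<\alpha<1+\delta/9$, we have $f_E(\alpha)=1$ although $E_\alpha$ is empty.
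\end{Example}

\section{Proof of Theorem \ref{phase}}

We first check that the three conditions are necessary.

\begin{Lemma}\label{nec}
If $\tau$ is finite on $\R$, its set $D$ of phase transitions satisfies (i), (ii) and (iii).
\end{Lemma}

\begin{proof}
Condition (i) follows from convexity. Since $p^{-q}+(1-p)^{-q}=(p^q+(1-p)^q)/(p(1-p))^q$, we have
$$\tau_n(-q)=\tau_n(q)+q\tau_n(-1),\qquad\tau_n(-1)=-2\tau_n'(0).$$
Suppose that $0\notin D$. As $\tau_n(0)=1$ for all $n$, \eqref{der} gives $\tau_n'(0)\to\tau'(0)$. Hence $\tau(-q)=\tau(q)-2q\tau'(0)$ for all $q$, and $D=-D$.

For $q>0$ we always have $\tau(-q)\le\tau(q)+q\tau(-1)$, with equality at $q=1$. If $1\notin D$, the convex function $q\mapsto\tau(-q)$ is thus touched from above at $1$ by a function which is differentiable there. So it is itself differentiable at $1$, and $-1\notin D$.
\end{proof}

For the converse, we create phase transitions one or two at a time, by means of distances to subspaces of a Hilbert space, and then add up the resulting functions. Let $\lambda(y)=\log\cosh y$ and $p(t)=e^t/(2\cosh t)$, so that
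\begin{equation}\label{cosh}
\tau(p(t),q)=1-q+\lambda(qt)-q\lambda(t).
\end{equation}
Fix a small $\eta>0$, put $t_i=\eta/i$ and define $U(q)\in\ell^2$ by
$$U_i(q)=2^{-i}\bigl(\lambda(qt_i)-q\lambda(t_i)\bigr),\qquad i\ge1.$$
Since $\lambda'$ and $\lambda''$ are bounded, the map $U:\R\to\ell^2$ is Lipschitz and of class $C^1$. For a finite-dimensional subspace $V$ of $\ell^2$, put
$$D(V)=\{q:U(q)\in V,\ U'(q)\notin V\}.$$
The function $q\mapsto\dist(U(q),V)$ is the norm of the projection of $U(q)$ on $V^\perp$. It is therefore differentiable outside $D(V)$. At a point of $D(V)$, its right and left derivatives are $\pm\dist(U'(q),V)\ne0$.

\begin{Lemma}\label{blocks}
Let $a\notin\{0,1,-1\}$. Each of the sets $\{0,1\}$, $\{0\}$, $\{-1,1\}$, $\{0,a\}$, $\{-a,a\}$ is of the form $D(V)$.
\end{Lemma}

\begin{proof}
The product formula $\cosh y=\prod_{k\ge1}\bigl(1+4y^2/(\pi^2(2k-1)^2)\bigr)$ shows that $\lambda(y)=\sum_{m\ge1}b_my^{2m}$ near $0$, with every $b_m$ different from $0$. A finite linear combination of vectors $U(q)$ and $U'(q)$ has the form $(2^{-i}g(t_i))_i$, where $g$ is real analytic on $\R$. As $t_i\to0$, it vanishes if and only if all the Taylor coefficients of $g$ at $0$ vanish. Hence the vectors $U(q)$ and $U'(q)$, $q\in\R$, satisfy exactly the same linear relations as the sequences
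$$(q^{2m}-q)_{m\ge1}\qquad\mbox{and}\qquad(2mq^{2m-1}-1)_{m\ge1}.$$
In particular $U(0)=U(1)=0$, while $U(-1)$, $U'(0)$, $U'(1)$, $U'(-1)$ correspond to $2$, $-1$, $2m-1$, $-2m-1$. The sequences $(z^m)_m$ and $(mz^m)_m$, $z>0$, are linearly independent. Comparing coefficients, we obtain the following table.
$$\begin{array}{l|l|l}
\mbox{generators of }V&\{q:U(q)\in V\}&D(V)\\ \hline
\mbox{none}&\{0,1\}&\{0,1\}\\
U'(1)&\{0,1\}&\{0\}\\
U'(0)&\{0,1,-1\}&\{-1,1\}\\
U'(1),\ U(a)&\{0,1,a\}&\{0,a\}\\
U'(0),\ U'(1),\ U(a)&\{0,1,-1,a,-a\}&\{-a,a\}
\end{array}$$
The last column proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Necessity is Lemma \ref{nec}. Let $D$ satisfy (i), (ii) and (iii). If $D$ is empty, take constant weights. Otherwise $D$ is a countable union of sets from Lemma \ref{blocks}, say $D=\bigcup_{k\ge1}D(V_k)$, with repetitions allowed. Put
$$\chi(q)=\sum_{k\ge1}2^{-k}\dist(U(q),V_k).$$
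The distances have a common Lipschitz constant, so the one-sided derivatives of $\chi$ can be computed term by term. All the jumps are nonnegative. Hence $\chi$ fails to be differentiable exactly on $D$. Moreover,
$$\chi(q)=\sup_{z\in Z}\langle z,U(q)\rangle,\quad\mbox{where}\quad Z=\Bigl\{\sum_{k\ge1}2^{-k}\zeta^k:\ \zeta^k\in V_k^\perp,\ \|\zeta^k\|\le1\Bigr\}.$$

The set $Z$ lies in the unit ball of $\ell^2$. For $z\in Z$ we can therefore define a probability measure $\sigma_z$ on $(0,1)$ by giving the mass $2^{-i-1}(1+z_i)$ to $p(t_i)$ and the remaining mass to $1/2$. By \eqref{cosh},
$$G_z(q):=\int\tau(p,q)\,d\sigma_z(p)=1-q+\frac12\sum_iU_i(q)+\frac12\langle z,U(q)\rangle.$$
Thus $\sup_{z\in Z}G_z=G_0+\chi/2$, and $G_0$ is of class $C^1$. It remains to realize this supremum as an $L^q$-spectrum.

Choose a sequence $(z^k)$ in $Z$ all of whose tails are dense in $Z$. Let $p_1=1/2$, and let the other weights be independent random variables, $p_j$ having the law $\sigma_{z^k}$ for $(k-1)!<j\le k!$. For fixed $q$,
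$$\mathbb E\,\tau_n(q)\le\sup_{z\in Z}G_z(q)+O(1/n),\qquad\mathbb E\,\tau_{k!}(q)=G_{z^k}(q)+O(1/k).$$
The variables $\tau(p_j,q)$ are uniformly bounded in $j$. By the strong law of large numbers, almost surely $\tau_n(q)-\mathbb E\,\tau_n(q)\to0$ for every rational $q$. For such a choice of weights, $\tau=G_0+\chi/2$ on the rationals, and hence on $\R$, both sides being finite and convex. The set of phase transitions is exactly $D$. All the weights lie in $[1/2,p(\eta)]$, and $\eta$ is arbitrary.
\end{proof}

\end{document}
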